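# Large gaps between the cardinal invariants of the tree property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah asked whether $\kappa_{\rm cdt}(T)=\kappa_{\rm sct}(T)+\kappa_{\rm inp}(T)$. Ramsey gave stable counterexamples in which the left side is the successor of the right side. We show in ZFC that the two sides can be separated by arbitrarily many cardinals, and that there is a stable counterexample of the least possible size, $\aleph_1$. Consistently, the left side can be arbitrarily large while the right side is $\aleph_1$. Conversely, Erdős cardinals bound the gap. There is a counterexample at every regular uncountable cardinal that is not Jónsson, and at no Ramsey cardinal.

## 1. Introduction

The invariants $\kappa_{\rm cdt}$, $\kappa_{\rm sct}$ and $\kappa_{\rm inp}$ measure approximations to TP, TP$_1$ and TP$_2$. Shelah proved that TP implies TP$_1$ or TP$_2$. He asked whether the quantitative version
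$$\kappa_{\rm cdt}(T)=\kappa_{\rm sct}(T)+\kappa_{\rm inp}(T)$$
holds [Sh90, III.7.11 and III.7.14].

### Previous results

Chernikov and Ramsey [CR] proved the equality for countable $T$. They also showed that $\kappa_{\rm cdt}(T)\ge\aleph_1$ implies $\kappa_{\rm sct}(T)\ge\aleph_1$.

Ramsey [Ra] refuted the equality in general. If $\kappa$ is regular and uncountable and the coloring principle ${\rm Pr}_1(\kappa,\kappa,2,\aleph_0)$ holds, he constructs a stable theory $T$ of size $\kappa$ with
$$\kappa_{\rm cdt}(T)=\kappa^+>\kappa_{\rm sct}(T)+\kappa_{\rm inp}(T).\tag{$*_\kappa$}$$
He deduced that, consistently, such a theory exists for every regular uncountable $\kappa$, and asked what happens at strongly inaccessible cardinals.

The coloring principle holds at all successor cardinals $\ge\aleph_2$ by work of Shelah, and at regular $\kappa\ge\aleph_2$ satisfying $\square(\kappa)$ by work of Rinot; see [Ri]. To my knowledge, these combinations are the best results so far. They have three limitations.

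* The gap is exactly one cardinal, since the parameter trees in Ramsey's theories carry sct-patterns of every height below $\kappa$.
* At $\aleph_1$ the coloring principle fails under ${\rm MA}_{\aleph_1}$.
* The coloring principle fails at every weakly compact cardinal.

### New results

An *algebra* is a set with countably many finitary operations. A subset $X$ is *free* if no $x\in X$ is generated by $X\setminus\{x\}$. A cardinal $\kappa$ is *Jónsson* if every algebra on $\kappa$ has a proper subalgebra of size $\kappa$. It is *Ramsey* if $\kappa\to(\kappa)^{<\omega}_2$. We write $\mathbf L$ for the constructible universe.

**Theorem A.** Let $\kappa$ be an uncountable cardinal. In each case below there is a complete stable theory $T$ with
$$|T|=\kappa,\qquad \kappa_{\rm cdt}(T)=\kappa^+,\qquad \kappa_{\rm sct}(T)=\aleph_1,\qquad \kappa_{\rm inp}(T)\le\mu .$$

1. $\kappa\le\aleph_\omega$ and $\mu=\aleph_1$.
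2. $\mathbf L\models\kappa\not\to(\omega)^{<\omega}_2$, and $\mu=\aleph_1$.
3. $\kappa$ is regular and not Jónsson, and $\mu=\kappa$.
4. $\lambda$ is an infinite regular cardinal, some algebra on $\kappa$ has no free subset of size $\lambda$, and $\mu=(2^{<\lambda})^+$.

By [CR], both the size $\aleph_1$ in (1) and the value $\kappa_{\rm sct}+\kappa_{\rm inp}=\aleph_1$ in (1) and (2) are the least possible. Adding empty predicates to the example of size $\aleph_1$ gives, in ZFC, a stable counterexample of every uncountable size.

If $\mathbf L$ has no $\omega$-Erdős cardinal, then (2) applies to every uncountable $\kappa$. So it is consistent with ZFC that no function of $\kappa_{\rm sct}$ and $\kappa_{\rm inp}$ bounds $\kappa_{\rm cdt}$, even for stable theories.

**Theorem B (ZFC).** For every ordinal $\alpha$ there is a complete stable theory $T$ with
$$\kappa_{\rm cdt}(T)>\bigl(\kappa_{\rm sct}(T)+\kappa_{\rm inp}(T)\bigr)^{+\alpha}.$$

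Some restriction on $\kappa$ in Theorem A is necessary.

**Theorem C.** Let $\lambda$ be an infinite cardinal with $\kappa\to(\lambda)^{<\omega}_2$. For every complete theory $T$, if $\kappa_{\rm sct}(T)+\kappa_{\rm inp}(T)\le\lambda$, then $\kappa_{\rm cdt}(T)\le\kappa$.

**Corollary D.** Let $\kappa$ be regular and uncountable. If $\kappa$ is not Jónsson, some stable theory of size $\kappa$ satisfies $(*_\kappa)$. If $\kappa$ is Ramsey, no theory does. The existence of a regular uncountable $\kappa$ at which no theory satisfies $(*_\kappa)$ is equiconsistent with a Ramsey cardinal.

*Proof.* Apply Theorem A(3), and Theorem C with $\lambda=\kappa$. For the last assertion, use Mitchell's theorem that if there is a Jónsson cardinal, then some inner model has a Ramsey cardinal [Mi]. ∎

This answers Ramsey's question at every inaccessible cardinal except those that are Jónsson but not Ramsey. There are no such exceptions in $\mathbf L$ or in $\mathbf L[U]$; see [Ka]. In $\mathbf L$, which has no Jónsson cardinals, counterexamples exist even at weakly compact cardinals.

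From [Ra] we borrow the use of unary functions between levels and the analysis through finite reducts. The axioms are different. Closure systems replace the colorings, and the axioms constrain the parameters in the same way as the elements that realize the patterns.

## 2. Patterns

We work in a monster model $\mathbb M$, and $x$ is a finite tuple of variables. Let $\chi$ be an infinite cardinal and let $\varphi_i(x,y_i)$, $i<\chi$, be formulas.

Given parameters $(a_\eta)_{\eta\in\omega^{<\chi}}$, put $[\eta]=\varphi_i(\mathbb M,a_\eta)$ for $\eta\in\omega^{i+1}$. Suppose that along every branch these sets have nonempty intersection. The data form

* a *cdt-pattern* of height $\chi$ if there are $k_i<\omega$ such that $\{[\eta^\frown l]:l<\omega\}$ is $k_i$-inconsistent for each $\eta\in\omega^i$;
* an *sct-pattern* of height $\chi$ if $[\eta]\cap[\zeta]=\emptyset$ whenever $\eta$ and $\zeta$ are incomparable.

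An *inp-pattern* of height $\chi$ is given by an array $(a_{i,l})_{i<\chi,l<\omega}$. Each row $\{\varphi_i(x,a_{i,l}):l<\omega\}$ must be $k_i$-inconsistent for some $k_i<\omega$, and $\{\varphi_i(x,a_{i,g(i)}):i<\chi\}$ must be consistent for every $g:\chi\to\omega$.

For each of the three kinds $X$, we have $\kappa_X(T)\le\chi$ if and only if there is no $X$-pattern of height $\chi$.

A tree of parameters is *s-indiscernible* if the type of $(a_{\eta_1},\dots,a_{\eta_n})$ depends only on the quantifier-free type of $(\eta_1,\dots,\eta_n)$. Here the tree carries its partial order, meet, lexicographic order and level predicates. We use two standard facts; see [CR, §3] or [Ra, §2].

* If $T$ is stable, then $\kappa_{\rm cdt}(T)\le|T|^+$.
* The parameters of a cdt- or sct-pattern can be chosen s-indiscernible. Those of an inp-pattern can be chosen with each row indiscernible over the other rows.

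If $\lambda$ is infinite and regular, every sequence $(\xi_i)_{i<\lambda}$ of ordinals has a nondecreasing subsequence of length $\lambda$. Indeed, the indices $i$ with $\xi_i=\min_{j\ge i}\xi_j$ are unbounded. We use this without comment.

## 3. The construction

A *closure system* on a set $I$ is the family of closed sets of a finitary closure operator on $I$. It contains $I$, is closed under intersections, and is a compact subset of $2^I$. It is *locally finite* if finite sets have finite closures.

For regular $\lambda$, a closure system satisfies ${\rm DCC}_\lambda$ if it has no strictly decreasing sequence of length $\lambda$. Equivalently, every decreasing $\lambda$-sequence of closed sets is eventually constant.

**Definition.** Let $\mu$ be regular and uncountable. A closure system $\mathcal W$ is *$\mu$-irreducible* if for every sequence $(s_i)_{i<\mu}$ of finite subsets of $I$ there is an unbounded $J\subseteq\mu$ with the following property:

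> If $W,W'\in\mathcal W$, and $s_i\subseteq W$ or $s_i\subseteq W'$ for each sufficiently large $i\in J$, then one of $W,W'$ contains $\bigcup_{i\in J}s_i$.

This implies ${\rm DCC}_\mu$. Given a strictly decreasing sequence $(W_i)_{i<\mu}$, choose singletons $s_i\subseteq W_i\setminus W_{i+1}$. For any $J$, the property fails with $W=W'=W_{\min J+1}$.

**Theorem 3.1.** Let $\nu\ge\aleph_0$ and $\mu\ge\aleph_1$ be regular. Suppose a set $I$ of infinite cardinality $\kappa$ carries closure systems $\mathcal K$ and $\mathcal W$ such that

* $\mathcal K$ is locally finite and satisfies ${\rm DCC}_\mu$;
* $\mathcal W$ is $\mu$-irreducible, and finite sets have $\mathcal W$-closures of size $<\nu$.

Then there is a complete stable theory $T$ of size $\kappa$ with
$$\kappa_{\rm cdt}(T)=\kappa^+,\qquad \aleph_1\le\kappa_{\rm sct}(T)\le\nu^+,\qquad \kappa_{\rm inp}(T)\le\mu .$$

The proof occupies the rest of this section. Identify $I$ with the ordinal $\kappa+1$.

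### 3.1. The theory

Call a sequence $(s_0,\dots,s_n)$ of finite subsets of $I$, with $n\ge1$, *tight* if the following holds for all $W,W'\in\mathcal W$, possibly equal:

> If each of $s_1,\dots,s_n$ is contained in $W$ or in $W'$, then $s_0\cup s_1$ is contained in $W$ or in $W'$.

The language $\mathcal L$ has unary predicates $P_\alpha,K_\alpha$ for $\alpha\in I$, and unary functions $f_{\alpha\beta}$ for $\alpha<\beta$ in $I$. Let $f_{\beta\beta}(x)$ denote the term $x$. For $w\subseteq I$, let $\mathcal L_w$ consist of the symbols whose indices all lie in $w$. We write $\langle\,\cdot\,\rangle$ for generated substructures, and allow empty substructures.

If $P_\alpha(x)$ holds, we say that $x$ has *level* $\ell(x)=\alpha$. Put $K(x)=\{\alpha:K_\alpha(x)\}$. Write $x\to y$, and call this an *arrow*, if for some $\alpha\le\beta$,
$$P_\beta(x)\wedge P_\alpha(y)\wedge f_{\alpha\beta}(x)=y .$$
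In particular, $x\to x$ whenever $x$ has a level. The relation $\to$ need not be transitive.

The theory $T_0$ consists of the following schemes.

**(T1)** The $P_\alpha$ are pairwise disjoint. If $f_{\alpha\beta}(x)\ne x$, then $P_\beta(x)$ and $P_\alpha(f_{\alpha\beta}(x))$.

**(T2)** $K(x)\in\mathcal K$. That is, $\bigwedge_{\xi\in s}K_\xi(x)$ implies $K_\alpha(x)$ whenever $s$ is finite and $\alpha$ is in its $\mathcal K$-closure.

**(T3)** If $x\to y$, then $\ell(y)\in K(x)\subseteq K(y)$.

**(T4)** Let $n\ge1$. Suppose that $y_j\to y_i$ for $i\le j\le n$ and that $y_i\to z_i$ for $i\le n$. Put $s_i=\{\ell(y_i),\ell(z_i)\}$. If
$$(s_0,\dots,s_n)\text{ is tight},\qquad \bigcup_{i\le n}s_i\subseteq K(y_n),\qquad \ell(z_0)\le\ell(z_1),$$
then $z_1\to z_0$.

Fixing the indices in any of these schemes gives a universal sentence. Scheme (T4) is what excludes long inp-patterns. The predicates $K_\alpha$ restrict the levels to which it applies, which will give quantifier elimination.

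Each axiom concerns only the substructure generated by one element, namely $x$ or $y_n$. Since the language is unary, models of $T_0$ therefore have *free amalgamation*: the union of two models that intersect in a common substructure is a model. The same holds for the set $T_w$ of axioms that lie in $\mathcal L_w$.

**Lemma 3.2.** $T_0$ has a model completion $T$, which is complete and eliminates quantifiers.

*Proof.* Let $w\in\mathcal K$ be finite. Suppose that $A\models T_0$ and that $B\models T_w$ extends $A|\mathcal L_w$. Expand $B$ to $\mathcal L$ by keeping the structure of $A$ and, on $B\setminus A$, making the new predicates empty and the new functions the identity.

This expansion satisfies $T_0$. Instances whose generating element is in $A$ hold in $A$. If $x\in B\setminus A$, then $K(x)\subseteq w$, and all arrows from $x$ are given by $\mathcal L_w$. Since $w$ is closed, (T1)–(T3) at $x$ follow from $T_w$. If the hypothesis of (T4) holds with $y_n=x$, all levels involved lie in $K(x)\subseteq w$. So that instance belongs to $T_w$.

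Now let $\psi(x,\bar y)$ be quantifier-free. By local finiteness it lies in $\mathcal L_w$ for some finite $w\in\mathcal K$. Let $\bar a\in A\models T_0$. By free amalgamation and the preceding argument, the following are equivalent:

* $\psi(x,\bar a)$ is realized in a model of $T_0$ extending $A$;
* $\psi(x,\bar a)$ is realized in a model of $T_w$ extending $\langle\bar a\rangle_{\mathcal L_w}$.

Arrows other than loops decrease the level. Hence there are only finitely many isomorphism types of $(\langle\bar a\rangle_{\mathcal L_w},\bar a)$, and the second condition is expressed by a quantifier-free formula $\psi^*(\bar a)$.

Let $T$ be $T_0$ together with all sentences $\forall\bar y\,(\psi^*(\bar y)\leftrightarrow\exists x\,\psi(x,\bar y))$. Existentially closed models of $T_0$ satisfy $T$, so every model of $T_0$ embeds in a model of $T$. The theory $T$ eliminates quantifiers by construction. It is complete because there are no constants. ∎

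Let $\mathbb M\models T$ be a monster model. Lemma 3.2 gives the following extension property.

**(E)** If $A\subseteq\mathbb M$ is a small substructure, every small model of $T_0$ extending $A$ embeds into $\mathbb M$ over $A$.

From now on all formulas in patterns are taken to be quantifier-free.

**Lemma 3.3.** $T$ is stable, $\kappa_{\rm cdt}(T)=\kappa^+$, and $\kappa_{\rm sct}(T)\ge\aleph_1$.

*Proof.* The type of an element $b$ over a model $M$ is determined by its type over $\emptyset$ and the partial map $t\mapsto t(b)\in M$ on unary terms. So there are at most $2^\kappa\cdot|M|^\kappa$ such types. Thus $T$ is stable and $\kappa_{\rm cdt}(T)\le\kappa^+$.

Make $\omega^{\le\kappa}$ into an $\mathcal L$-structure. The level of a node is its length, each node has an arrow to each of its initial segments, and $K(\eta)=I$ for all $\eta$. This is a model of $T_0$: in (T4), both $z_0$ and $z_1$ are initial segments of $y_n$. Embed it in $\mathbb M$.

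The formulas $P_\kappa(x)\wedge f_{i+1,\kappa}(x)=y$, with $a_\eta=\eta$, form a cdt-pattern of height $\kappa$ in which siblings are pairwise inconsistent. Taking conjunctions along initial segments in its first $\omega$ levels gives an sct-pattern of height $\omega$. ∎

### 3.2. There is no inp-pattern of height $\mu$

A *chain* is a sequence $(y_i)_{i\in J}$ in $\mathbb M$, with $J\subseteq\mu$ unbounded, such that $y_j\to y_i$ whenever $i\le j$.

**Lemma 3.4.** If $(y_i)_{i\in J}$ is a chain and $y_i\to z_i$ for all $i\in J$, then $(z_i)_{i\in J'}$ is a chain for some unbounded $J'\subseteq J$.

*Proof.* By (T2) and (T3), the sets $K(y_i)$ form a decreasing sequence in $\mathcal K$. Passing to a tail, we may assume they all equal one set $K$. By (T3), each $s_i=\{\ell(y_i),\ell(z_i)\}$ is contained in $K$. Thin out so that $\ell(z_i)$ is nondecreasing. Then apply $\mu$-irreducibility to the remaining sets $s_i$ to obtain $J'$.

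Fix $i_0<i_1$ in $J'$. We claim that $(s_{i_0},\dots,s_{i_n})$ is tight for some $n\ge1$ and some $i_1<\dots<i_n$ in $J'$. Otherwise, the following clopen conditions on $(W,W')\in\mathcal W^2$ are finitely satisfiable:

* neither $W$ nor $W'$ contains $s_{i_0}\cup s_{i_1}$;
* $s_i\subseteq W$ or $s_i\subseteq W'$, one condition for each $i\in J'$ with $i\ge i_1$.

By compactness some pair satisfies them all, contrary to the choice of $J'$. This proves the claim, and (T4) now gives $z_{i_1}\to z_{i_0}$. ∎

**Lemma 3.5.** If $b$ is a finite tuple and $u_i\in\langle b\rangle$ for $i<\mu$, then $u_i\in\langle u_j\rangle$ for some $i<j$.

*Proof.* We may assume the $u_i$ are distinct. Since $\mu$ is regular and uncountable, there are an entry $b'$ of $b$ and $m\ge1$ such that, for unboundedly many $i$, there is a path
$$b'=y_i^0\to y_i^1\to\dots\to y_i^m=u_i .$$
The constant sequence $(y_i^0)$ is a chain. Apply Lemma 3.4 $m$ times. ∎

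**Proposition 3.6.** $\kappa_{\rm inp}(T)\le\mu$.

*Proof.* Suppose $(\varphi_i,a_{i,l})$ is an inp-pattern of height $\mu$ with mutually indiscernible rows. Let $b$ realize $\{\varphi_i(x,a_{i,0}):i<\mu\}$.

Fix $i$ and put $A_l=\langle a_{i,l}\rangle$. We claim that there is a term $t_i$ with
$$t_i(a_{i,0})\in\langle b\rangle\quad\text{and}\quad t_i(a_{i,0})\ne t_i(a_{i,1}).$$
Otherwise, by indiscernibility, each of the natural isomorphisms $A_0\to A_l$ fixes $E=\langle b\rangle\cap A_0$ pointwise. Freely amalgamate a copy $\langle b'\rangle$ of $\langle b\rangle$ with $\bigcup_lA_l$ over $E$. For every $l$, the tuple $b'a_{i,l}$ then has the same quantifier-free type as $ba_{i,0}$. By (E), row $i$ is consistent, a contradiction.

Apply Lemma 3.5 to the elements $t_i(a_{i,0})$. For some $i<j$ and some term $t$, we get $t_i(a_{i,0})=t(a_{j,0})$. Row $i$ is indiscernible over $a_{j,0}$, so also $t_i(a_{i,1})=t(a_{j,0})$. This contradicts the choice of $t_i$. ∎

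### 3.3. There is no sct-pattern of height $\nu^+$

**Proposition 3.7.** $\kappa_{\rm sct}(T)\le\nu^+$.

*Proof.* Suppose $(\varphi_i,a_\eta)$ is an s-indiscernible sct-pattern of height $\nu^+$. Write $a_i=a_{0^{i+1}}$, and let $b$ realize $\{\varphi_i(x,a_i):i<\nu^+\}$. We will use $b$ to realize the formulas at two incomparable nodes simultaneously.

*Step 1: choosing two levels.* Put
$$\Pi=\langle a_i:i<\nu^+\rangle,\qquad \Pi_{<\gamma}=\langle a_i:i<\gamma\rangle .$$
Choose $W_i\in\mathcal W$ of size $<\nu$ such that $\varphi_i\in\mathcal L_{W_i}$ and $W_i$ contains the levels of those entries of $b$ that have one. Let $B_i=\langle b\rangle_{\mathcal L_{W_i}}$. Then $|B_i|<\nu$, and every level occurring in $B_i$ lies in $W_i$. Also, $B_i$ is closed under arrows whose target has level in $W_i$.

If $k<\nu^+$ has cofinality $\nu$, then $B_k\cap\Pi_{<k}\subseteq\Pi_{<\gamma}$ for some $\gamma<k$. By Fodor's lemma, one $\gamma$ works for unboundedly many $k$. Choose such a $k>\gamma$ with $B_\gamma\cap\Pi\subseteq\Pi_{<k}$. Put
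$$(V_0,C_0)=(W_\gamma,B_\gamma),\qquad (V_1,C_1)=(W_k,B_k).$$
Then
$$C_0\cap C_1\cap\Pi\subseteq\Pi_{<\gamma}.\tag{1}$$

*Step 2: a second branch.* For $l<\omega$, let $\bar a^l$ list the parameters at the successor nodes of the branch that has value $l$ at $\gamma$ and $0$ elsewhere. By s-indiscernibility, $(\bar a^l)_{l<\omega}$ is an indiscernible sequence. Take $\sigma\in{\rm Aut}(\mathbb M)$ with $\sigma(\bar a^0)=\bar a^1$, and put $R=\Pi\cap\sigma(\Pi)$. Then $\Pi_{<\gamma}\subseteq R$.

The automorphism $\sigma$ fixes $R$ pointwise. Indeed, if $t(\bar a^0)=t'(\bar a^1)$, indiscernibility gives
$$t(\bar a^0)=t'(\bar a^2)=t(\bar a^1).$$

The parameters $a_\gamma$ and $\sigma(a_k)$ sit at incomparable nodes. It therefore suffices to realize
$$\varphi_\gamma(x,a_\gamma)\wedge\varphi_k(x,\sigma(a_k)).\tag{2}$$

*Step 3: a structure $D$.* For $e=0,1$, let $D_e$ be a copy of the set $\Pi\cup C_e$, with the same unary predicates. In $D_e$ retain exactly those arrows $x\to y$ of $\mathbb M$ for which
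$$x\in\Pi,\qquad\text{or}\qquad x\in C_e\text{ and }\ell(y)\in V_e .$$
Their targets lie in $\Pi\cup C_e$, and all loops are retained.

Form $D=D_0\cup D_1$ by identifying the two copies of each element of
$$Z=R\cup(C_0\cap C_1).$$
Let $h:D\to\mathbb M$ send each copy to its original, and let $\Pi_e\subseteq D_e$ be the copy of $\Pi$. By (1), $Z\cap\Pi=R$.

Each element of $D$ has at most one arrow to each level. To see this, suppose that $x\in Z$ and that $x\to y$ is retained on both sides. If $x\in R$, then $y\in R$. Otherwise $x\in(C_0\cap C_1)\setminus\Pi$, so $\ell(y)\in V_0\cap V_1$ and hence $y\in C_0\cap C_1$. In either case the two copies of $y$ are identified.

The arrows thus define an $\mathcal L$-structure on $D$ satisfying (T1), where a function acts as the identity when there is no corresponding arrow. The map $h$ preserves arrows, levels and the sets $K(x)$. So (T2) and (T3) hold in $D$.

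Suppose that $x\in D_e$ and $\alpha\in I$, and that $x\in\Pi_e$ or $\alpha\in V_e$. Any arrow of $\mathbb M$ from $h(x)$ to level $\alpha$ was retained in $D_e$. For such $x$ and $\alpha$ we therefore have:

**(a)** Every arrow of $D$ from $x$ to level $\alpha$ ends in $D_e$. If $x\in\Pi_e$, it ends in $\Pi_e$.

**(b)** If $y\in D_e$ has level $\alpha$ and $h(x)\to h(y)$, then $x\to y$.

*Step 4: $D$ satisfies (T4).* Let $y_i,z_i,s_i$, for $i\le n$, satisfy the hypothesis of (T4) in $D$. Their images under $h$ satisfy it in $\mathbb M$, so $h(z_1)\to h(z_0)$.

If $y_1\in\Pi_e$ for some $e$, then $y_0,z_0,z_1\in\Pi_e$ by (a). Hence $z_1\to z_0$ by (b).

Suppose instead that $y_1\notin\Pi_0\cup\Pi_1$. For $1\le i\le n$ we have $y_i\to y_1$, so $y_i\notin\Pi_0\cup\Pi_1$ by (a). The arrow $y_i\to z_i$ comes from some side $e(i)$. Thus
$$y_i\in D_{e(i)}\quad\text{and}\quad s_i\subseteq V_{e(i)}\qquad(1\le i\le n).$$
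Apply tightness to the one or two sets that occur among $V_{e(1)},\dots,V_{e(n)}$. There is $i\ge1$ such that $s_0\cup s_1\subseteq V_e$, where $e=e(i)$.

Applying (a) to $y_i\to y_0$ and $y_i\to y_1$ gives $y_0,y_1\in D_e$. Applying it again gives $z_0,z_1\in D_e$. Finally, (b) gives $z_1\to z_0$. Hence $D\models T_0$.

*Step 5: realizing (2).* The substructures $\Pi_0$ and $\Pi_1$ intersect in the copy of $R$. Since $\sigma$ fixes $R=\Pi\cap\sigma(\Pi)$ pointwise, the maps $h|\Pi_0$ and $\sigma\circ h|\Pi_1$ combine into an isomorphism
$$\Pi_0\cup\Pi_1\cong\Pi\cup\sigma(\Pi).$$
By (E), it extends to an embedding $\iota:D\to\mathbb M$.

The tuple $b$ lies in $C_0\cap C_1$, so it has a single copy $\tilde b$ in $D$. By (a) and (b), $D_e$ is an $\mathcal L_{V_e}$-substructure of $D$, and $h|D_e$ is an $\mathcal L_{V_e}$-embedding. Therefore $\tilde b$ satisfies $\varphi_\gamma$ with the copy of $a_\gamma$ in $\Pi_0$, and satisfies $\varphi_k$ with the copy of $a_k$ in $\Pi_1$. So $\iota(\tilde b)$ realizes (2), a contradiction. ∎

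This completes the proof of Theorem 3.1.

## 4. Finding the closure systems

The first lemma uses the familiar tree argument that bounds the size of a hereditarily Lindelöf Hausdorff space.

**Lemma 4.1.** Let $\lambda$ be infinite and regular. A closure system satisfying ${\rm DCC}_\lambda$ is $\mu$-irreducible for every regular $\mu>2^{<\lambda}$.

*Proof.* Suppose no $J$ works for $(s_i)_{i<\mu}$. For binary sequences $\tau$ of length $<\lambda$, we define closed sets $W_\tau$ and bounded sets $E_\tau\subseteq\mu$. Start with $W_\emptyset=I$ and take intersections at limit lengths. Put $J_\tau=\{i:s_i\subseteq W_\tau\}$.

If $J_\tau$ is bounded, put $E_\tau=J_\tau$ and $W_{\tau0}=W_{\tau1}=W_\tau$.

If $J_\tau$ is unbounded, take $W,W'$ witnessing that $J_\tau$ does not work. Their intersections with $W_\tau$ are proper closed subsets $W_{\tau0},W_{\tau1}$ of $W_\tau$. The set $E_\tau=J_\tau\setminus(J_{\tau0}\cup J_{\tau1})$ is bounded.

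Since $\mu>2^{<\lambda}$ is regular, some $i<\mu$ lies in no $E_\tau$. Recursively choose a branch along which $i\in J_\tau$. Only the unbounded case occurs along this branch. So its sets $W_\tau$ form a strictly decreasing $\lambda$-sequence, a contradiction. ∎

We next obtain a locally finite closure system from an algebra $\mathfrak A$ on $\kappa$. Enumerate its terms as $t_0,t_1,\dots$. For finite nonempty $s\subseteq\kappa$, define the finite set
$$F(s)=\{t_m(\bar\xi):m<|s|,\ \bar\xi\text{ from }s\}\cap\min s .$$
Let $\mathcal K(\mathfrak A)$ consist of the sets $W\subseteq\kappa$ such that $F(s)\subseteq W$ for all finite nonempty $s\subseteq W$. For such $W$,
$$X\subseteq W\text{ infinite}\quad\Longrightarrow\quad\langle X\rangle_{\mathfrak A}\cap\min X\subseteq W.\tag{3}$$
This follows by enlarging the arguments of a term to a sufficiently large finite subset of $X$.

**Lemma 4.2.**

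1. $\mathcal K(\mathfrak A)$ is locally finite.
2. If $\lambda$ is infinite and regular and the subalgebras of $\mathfrak A$ satisfy ${\rm DCC}_\lambda$, then so does $\mathcal K(\mathfrak A)$.
3. If $\kappa$ is regular and uncountable and $\mathfrak A$ has no proper subalgebra of size $\kappa$, then $\mathcal K(\mathfrak A)$ is $\kappa$-irreducible.

*Proof.* (1) Let $W$ be the closure of a finite set $u$. Initial segments are closed, so $W$ is bounded. Let $\delta$ be least such that $W\setminus\delta$ is finite, and suppose $\delta>0$. The set
$$\Bigl(u\cup\bigcup_{\emptyset\ne s\subseteq W\setminus\delta}F(s)\Bigr)\cap\delta$$
is finite, so it is contained in $\delta'+1$ for some $\delta'<\delta$. Then $(W\setminus\delta)\cup(\delta'+1)$ is closed and contains $u$. Hence $W\setminus\delta'$ is finite, a contradiction.

(2) Given a strictly decreasing sequence $(W_i)_{i<\lambda}$ in $\mathcal K(\mathfrak A)$, choose $\xi_i\in W_i\setminus W_{i+1}$. These ordinals are distinct, so they are increasing on an unbounded set $J$. By (3), for $i\in J$ we have $\xi_i\notin\langle\xi_j:j\in J,\ j>i\rangle_{\mathfrak A}$. The tails of $(\xi_i)_{i\in J}$ thus generate a strictly decreasing $\lambda$-sequence of subalgebras.

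(3) By (3), applied to tails, the only unbounded closed set is $\kappa$. Let $(s_i)_{i<\kappa}$ be given. If it is constant on an unbounded set, take that set as $J$. Otherwise every unbounded subsequence has unbounded union. So if two closed sets cover a tail of the sequence, one of them is $\kappa$, and $J=\kappa$ works. ∎

The next lemma is the classical stepping-up argument for free sets; compare [EH]. Fix bijections $e_\gamma:\gamma\to|\gamma|$. Let $\mathfrak E_\kappa$ be the algebra on $\kappa$ with the operations $(\gamma,\xi)\mapsto e_\gamma(\xi)$ and $(\gamma,\xi)\mapsto e_\gamma^{-1}(\xi)$, taking the value $0$ where these are undefined.

**Lemma 4.3.** Let $\rho$ be an infinite cardinal, let $\kappa=\rho^{+\alpha}$, and let $\lambda>\alpha$ be infinite and regular. Let $(A_i)_{i<\lambda}$ be a decreasing sequence of subalgebras of $\mathfrak E_\kappa$. If $A_i\cap\rho$ is eventually constant, then so is $A_i$.

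*Proof.* We show by induction on $\beta\le\alpha$ that $A_i\cap\rho^{+\beta}$ is eventually constant. Limit steps follow from the regularity of $\lambda$.

Let $\theta=\rho^{+\beta}$, and suppose that $i\le j$ and $A_i\cap\theta=A_j\cap\theta$. If $\xi<\gamma<\theta^+$ with $\xi\in A_i$ and $\gamma\in A_j$, then $e_\gamma(\xi)\in A_i\cap\theta\subseteq A_j$. Hence $\xi\in A_j$. So $A_j\cap\theta^+$ is an initial segment of $A_i\cap\theta^+$. A decreasing sequence of initial segments of a well-order is eventually constant. ∎

### Proof of Theorem A

It suffices to find a locally finite, $\mu$-irreducible closure system on a set of size $\kappa$. We then apply Theorem 3.1 with $\mathcal K=\mathcal W$ and $\nu=\aleph_0$.

By Lemmas 4.1 and 4.2, an algebra whose subalgebras satisfy ${\rm DCC}_\lambda$ provides such a system for $\mu=(2^{<\lambda})^+$. For $\lambda=\omega$ this is $\aleph_1$.

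**Case (1).** Add constants for the natural numbers to $\mathfrak E_{\aleph_n}$. By Lemmas 4.3 and 4.2, a set $I_n$ of size $\aleph_n$ carries a locally finite closure system satisfying ${\rm DCC}_\omega$, in which $\emptyset$ is closed. This handles $\kappa=\aleph_n$.

For $\kappa=\aleph_\omega$, take the disjoint union of the $I_n$. Call a set closed if its trace on each $I_n$ is closed. This system is locally finite. Given $(s_i)_{i<\omega_1}$, uncountably many $s_i$ lie in some $I'=I_0\cup\dots\cup I_n$. The closed subsets of $I'$ satisfy ${\rm DCC}_\omega$, so Lemma 4.1 gives a set $J$ for this subsequence. Intersecting closed sets with $I'$ shows that $J$ works in the whole system.

**Case (2).** We need an algebra of size $\kappa$ whose subalgebras satisfy ${\rm DCC}_\omega$. Its existence is essentially due to Devlin and Paris [DP]; we include a proof.

Take $g:[\kappa]^{<\omega}\to2$ in $\mathbf L$ with no infinite homogeneous set in $\mathbf L$. By absoluteness of well-foundedness, it has none in $V$. Choose a limit ordinal $\theta>\kappa$ of cardinality $\kappa$ with $g\in\mathbf L_\theta$. Equip $\mathbf L_\theta$ with Skolem functions for $\in$, constants for $g$ and $\kappa$, and a bijection $\mathbf L_\theta\to\kappa$ together with a left inverse. Subalgebras are then elementary submodels, and are determined by their traces on $\kappa$.

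Suppose $N_0\supsetneq N_1\supsetneq\cdots$ are subalgebras. By condensation there are isomorphisms $\pi_i:\mathbf L_{\eta_i}\to N_i$. The maps $j_i=\pi_i^{-1}\pi_{i+1}$ are elementary. So the $\eta_i$ are nonincreasing, and eventually equal some $\eta$.

From then on, $j_i$ is an order-preserving self-map of the well-order $(\mathbf L_\eta,<_{\mathbf L})$, so $x\le_{\mathbf L}j_i(x)$ for all $x$. Hence $\pi_i^{-1}(g)$ and $\pi_i^{-1}(\kappa)$ are nonincreasing, and eventually equal some $\bar g$ and $\bar\kappa$.

Fix a large $i$ and put $j=j_i$. It fixes $\bar g$ and $\bar\kappa$. It does not map $\bar\kappa$ onto itself, because $N_{i+1}\cap\kappa\ne N_i\cap\kappa$. Let $c_0<\bar\kappa$ be its critical point, and put $c_{m+1}=j(c_m)$.

For every finite $u\subseteq\omega$ and every $m<\omega$,
$$\forall a\in[c_m]^{<\omega}\qquad \bar g\bigl(a\cup\{c_{m+l}:l\in u\}\bigr)=\bar g\bigl(a\cup\{c_{m+l+1}:l\in u\}\bigr).$$
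For $m=0$ this holds because $j$ fixes $a$, $\bar g$ and the two colors. The general case follows by applying $j^m$ to that statement.

Thus raising the indices in a final segment of a finite subset of $\{c_m:m<\omega\}$ by one preserves its color. Every $n$-element subset arises from $\{c_0,\dots,c_{n-1}\}$ by such shifts. So $\{\pi_i(c_m):m<\omega\}$ is homogeneous for $g$, a contradiction.

**Case (3).** Apply Lemma 4.2(1) and (3).

**Case (4).** We use a standard minimality argument for free sets; compare [Ko]. Let $\mathfrak A$ be an algebra on $\kappa$ with no free subset of size $\lambda$. Expand it by Skolem functions for $(\mathfrak A,<)$. We show that the subalgebras of the expansion satisfy ${\rm DCC}_\lambda$.

Suppose $(N_i)_{i<\lambda}$ is strictly decreasing, and put $c_i=\min(N_i\setminus N_{i+1})$. These ordinals are increasing on an unbounded set $J$. Since $\{c_i:i\in J\}$ is not free in $\mathfrak A$, there is an equation $c_i=t(\bar c,\bar d)$ with the entries of $\bar c$ below $c_i$ and with $\bar d$ in $N_{i+1}$.

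By elementarity we can replace $\bar c$ by a tuple from $N_i\cap c_i$. By the minimality of $c_i$, that tuple lies in $N_{i+1}$. Hence $c_i\in N_{i+1}$, a contradiction. ∎

### Proof of Theorem B

We may assume $\alpha$ is infinite. Put
$$\lambda=|\alpha|^+,\qquad \rho=2^{|\alpha|}=2^{<\lambda},\qquad \kappa=\rho^{+\alpha},\qquad \mu=\nu=\rho^+ .$$

Let $\mathcal W$ consist of the subalgebras of $\mathfrak E_\kappa$ that contain all ordinals below $\rho$. Finite sets have $\mathcal W$-closures of size $\rho<\nu$. By Lemma 4.3, $\mathcal W$ satisfies ${\rm DCC}_\lambda$. By Lemma 4.1, it is $\mu$-irreducible.

Every decreasing $\mu$-sequence of subsets of $\rho$ is eventually constant. By Lemma 4.3, the subalgebras of $\mathfrak E_\kappa$ therefore satisfy ${\rm DCC}_\mu$. By Lemma 4.2, $\mathcal K=\mathcal K(\mathfrak E_\kappa)$ is locally finite and satisfies ${\rm DCC}_\mu$.

Theorem 3.1 gives a stable theory $T$ with $\kappa_{\rm cdt}(T)=\kappa^+$ and $\kappa_{\rm sct}(T)+\kappa_{\rm inp}(T)\le\rho^{++}$. Since $2+\alpha=\alpha$, we have $(\rho^{++})^{+\alpha}=\kappa<\kappa^+$. ∎

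## 5. Proof of Theorem C

The argument is in the spirit of Shelah's dichotomy [Sh90, III.7.11]. We use the standard fact that $\kappa\to(\lambda)^{<\omega}_2$ implies $\kappa\to(\lambda)^{<\omega}_\omega$ for infinite cardinals $\lambda$ [Ka, §7].

Fix an s-indiscernible cdt-pattern of height $\kappa$. We will find an inp- or sct-pattern of height $\lambda$.

For $\gamma<\alpha<\kappa$ and $\epsilon\in\{0,2\}$, let $\tau^\epsilon_{\gamma\alpha}\in\omega^{\alpha+1}$ have value $\epsilon$ at $\gamma$ and $1$ elsewhere. Given $\bar\epsilon\in\{0,2\}^k$ and ordinals
$$\gamma_0<\alpha_0<\dots<\gamma_{k-1}<\alpha_{k-1}<\beta_0<\dots<\beta_{m-1},$$
the *comb of shape $(\bar\epsilon,m)$* on these ordinals is the definable set
$$\bigcap_{l<k}[\tau^{\epsilon_l}_{\gamma_l\alpha_l}]\ \cap\ \bigcap_{l<m}[1^{\beta_l+1}].$$

A finite set of ordinals supports only finitely many shapes. So there is $H\subseteq\kappa$ of order type $\lambda$ such that whether a comb on ordinals from $H$ is empty depends only on its shape. From now on we consider only combs on $H$.

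Call $\bar\epsilon$ *good* if combs of shape $(\bar\epsilon,m)$ are nonempty for every $m$. The empty sequence is good, and subsequences of good sequences are good.

**Case 1: there are arbitrarily long good sequences.** Then for some $\epsilon\in\{0,2\}$, every finite sequence with constant value $\epsilon$ is good. Split $H$ into consecutive pairs $\gamma_i<\alpha_i$, for $i<\lambda$, and put $\tau_i=\tau^\epsilon_{\gamma_i\alpha_i}$. By compactness, $\bigcap_{i<\lambda}[\tau_i]\ne\emptyset$.

The nodes $\rho_i=\tau_i|\alpha_i$ are pairwise incomparable. So for every $g:\lambda\to\omega$, the sequence $(\rho_i{}^\frown g(i))_{i<\lambda}$ has the same quantifier-free type as $(\tau_i)_{i<\lambda}$. By s-indiscernibility, the rows $([\rho_i{}^\frown l])_{l<\omega}$ form an inp-pattern of height $\lambda$.

**Case 2: there is a good sequence $\bar\epsilon$ of maximal length $k$.** Choose $m\ge1$ such that combs of shape $(\bar\epsilon^\frown\epsilon,m)$ are empty for both $\epsilon\in\{0,2\}$. Let $Q$ be the comb of shape $(\bar\epsilon,0)$ on the first $2k$ elements of $H$, and let $\bar\tau$ list its nodes. Split the rest of $H$ into consecutive blocks
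$$u_i=\{\gamma_i<\alpha_i<\beta_{i,0}<\dots<\beta_{i,m-1}\}\qquad(i<\lambda).$$

For $\eta\in\omega^{\le\lambda}$, let $\eta^*\in\omega^\kappa$ have value $\eta(i)$ at $\gamma_i$ for $i\in{\rm dom}\,\eta$, and value $1$ elsewhere. For $\eta\in\omega^{i+1}$, put
$$X_\eta=Q\cap\bigcap_{\xi\in u_i}[\eta^*|(\xi+1)].$$
This set is defined by an instance of a formula that depends only on $i$.

For a branch $\eta\in\omega^\lambda$, the nodes $\eta^*|(\xi+1)$, for $\xi\in\bigcup_iu_i$, have the same quantifier-free type over $\bar\tau$ as the nodes $1^{\xi+1}$. Since $\bar\epsilon$ is good, the sets $X_{\eta|(i+1)}$ have nonempty intersection.

Finally, let $\eta\in\omega^{i+1}$ and $\zeta\in\omega^{j+1}$ be incomparable, with $i\le j$. Let $d\le i$ be the first place where they differ. Put $\epsilon=0$ if $\eta(d)<\zeta(d)$, and $\epsilon=2$ otherwise. The tuples
$$\bigl(\eta^*|(\alpha_i+1),\ (\zeta^*|(\beta_{j,l}+1))_{l<m}\bigr)\qquad\text{and}\qquad\bigl(\tau^\epsilon_{\gamma_d\alpha_i},\ (1^{\beta_{j,l}+1})_{l<m}\bigr)$$
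have the same quantifier-free type over $\bar\tau$. Together with $\bar\tau$, the second tuple defines a comb of shape $(\bar\epsilon^\frown\epsilon,m)$, which is empty. Hence $X_\eta\cap X_\zeta=\emptyset$. So the sets $X_\eta$ form an sct-pattern of height $\lambda$. ∎

## References

[CR] A. Chernikov and N. Ramsey, *On model-theoretic tree properties*, J. Math. Log. 16 (2016), 1650009.

[DP] K. Devlin and J. Paris, *More on the free subset problem*, Ann. Math. Logic 5 (1973), 327–336.

[EH] P. Erdős and A. Hajnal, *On a problem of B. Jónsson*, Bull. Acad. Polon. Sci. 14 (1966), 19–23.

[Ka] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.

[Ko] P. Koepke, *The consistency strength of the free-subset property for $\omega_\omega$*, J. Symbolic Logic 49 (1984).

[Mi] W. Mitchell, *Ramsey cardinals and constructibility*, J. Symbolic Logic 44 (1979), 260–266. See also *Jónsson cardinals, Erdős cardinals, and the core model*, J. Symbolic Logic 64 (1999), 1065–1086.

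[Ra] N. Ramsey, *Invariants related to the tree property*, arXiv:1511.06453.

[Ri] A. Rinot, *Chain conditions of products, and weakly compact cardinals*, Bull. Symbolic Logic 20 (2014), 293–314.

[Sh90] S. Shelah, *Classification Theory and the Number of Non-isomorphic Models*, 2nd ed., North-Holland, 1990.
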